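\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={5.5in,8in},centering]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\p{\partial}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\pair}[1]{\left\langle #1 \right\rangle}

\title[Rigidity on transversally anisotropic manifolds]
{A short proof of rigidity in the Calder\'on problem on transversally
anisotropic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C\^arstea, Feizmohammadi and Oksanen proved that the Dirichlet-to-Neumann
map distinguishes a transversally anisotropic metric from every other
metric in its conformal class, provided that the transversal factor is
nontrapping. We give a short proof that uses only basic elliptic theory,
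integration by parts and the leading term of the heat kernel on the
diagonal. No geodesics appear in it, and the nontrapping hypothesis is not
needed. The argument also gives their rigidity theorem for the zero
potential, with smallness replaced by positivity of the Schr\"odinger
operator.
\end{abstract}

\maketitle

\section{Introduction}

Calder\'on's problem \cite{Calderon} asks whether voltages and currents
measured on the surface of a body determine its conductivity. In geometric
terms, the body is a smooth compact Riemannian manifold $(M,g)$ with
boundary, whose dimension we take to be $n\geq 3$. A voltage
$f\in H^{3/2}(\p M)$ gives rise to the solution $h\in H^2(M)$ of
\[
\Delta_g h=0\quad\text{in }M,\qquad h|_{\p M}=f,
\]
and the measurements are encoded in the Dirichlet-to-Neumann map
$\Lambda_gf=\p_\nu h|_{\p M}$. Here $\Delta_g=\operatorname{div}_g\nabla_g$,
and $\nu$ is the outward unit normal for $g$. This note concerns rigidity
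within a conformal class.
\begin{itemize}
\item[(Q1)] Is $c=1$ the only smooth positive function on $M$ with
$\Lambda_{cg}=\Lambda_g$?
\end{itemize}

There is a companion question for potentials. Suppose that
$V\in L^\infty(M)$ is real and that the Dirichlet problem
\begin{equation}\label{schr}
\Delta_g u=Vu\quad\text{in }M,\qquad u|_{\p M}=f,
\end{equation}
is uniquely solvable, and put $\Lambda_{g,V}f=\p_\nu u|_{\p M}$.
\begin{itemize}
\item[(Q2)] Is $V=0$ the only such potential with
$\Lambda_{g,V}=\Lambda_{g,0}$?
\end{itemize}
The Liouville transform connects the two. If $w=c^{(n-2)/4}$ and
$V=w^{-1}\Delta_gw$, then the formula
$\Delta_{cg}v=c^{-n/2}\operatorname{div}_g(w^2\nabla_g v)$ gives
\begin{equation}\label{liouville}
cw\,\Delta_{cg}v=w\Delta_gv+2g(\nabla_g w,\nabla_g v)=(\Delta_g-V)(wv).
\end{equation}

For Euclidean domains, both questions were answered by Sylvester and
Uhlmann \cite{SU} by means of complex geometrical optics solutions. Their
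method was extended in \cite{DKSU,DKLS} to the conformal classes of
\emph{transversally anisotropic} manifolds, which are those of the form
\[
M\subset\R\times M_0,\qquad g=dt^2+g_0(x),
\]
with $(M_0,g_0)$ a smooth $(n-1)$-dimensional Riemannian manifold with
boundary. The resulting uniqueness theorems require the geodesic ray
transform on $M_0$ to be injective.

C\^arstea, Feizmohammadi and Oksanen \cite[Theorems 1 and 2]{CFO} answered
(Q1), and (Q2) for small $V$, on all transversally anisotropic manifolds
with $M_0$ nontrapping. Their key observation is that it suffices to prove
\begin{equation}\label{mean}
\int_M V\,dV_g=0.
\end{equation}
They obtain \eqref{mean} by applying Santal\'o's formula to an identity of
\cite{DKLS} along the geodesics of $M_0$. That identity rests on the
construction of Gaussian beam quasimodes, the analysis of their
concentration, and a solvability theorem that corrects them to exact
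solutions. The paper \cite{CFO} also contains independent results on
convexity and on semilinear equations, which we do not treat.

Among recent preprints, \cite{Lin,MS} prove local rigidity of the Euclidean
metric under anisotropic perturbations, and \cite{MS} covers conformally
Euclidean metrics as well. Uniqueness on arbitrary compact connected
manifolds has been announced for smooth metrics in \cite{OAI} and for
smooth potentials in \cite{CJLT}. These last two results go far beyond
(Q1), but their proofs are long: they continue a mixed Green kernel on a
product of two domains and estimate it uniformly on shrinking spheres.

\subsection{Main results}
Our purpose is to give a short and direct proof of the following form of
\cite[Theorem 1]{CFO}, in which the transversal factor is arbitrary.

\begin{theorem}\label{thm_conformal}
On a transversally anisotropic manifold $(M,g)$ of dimension $n\geq3$, the
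only smooth positive function $c$ with $\Lambda_{cg}=\Lambda_g$ is $c=1$.
\end{theorem}

A few more lines give the corresponding statement for (Q2).

\begin{theorem}\label{thm_potential}
Let $(M,g)$ be as in Theorem~\ref{thm_conformal}. Suppose that
$V\in L^\infty(M)$ is real and that the lowest Dirichlet eigenvalue of
$-\Delta_g+V$ is positive. Then $\Lambda_{g,V}=\Lambda_{g,0}$ implies
$V=0$.
\end{theorem}

The eigenvalue condition holds whenever $\|V\|_{L^\infty(M)}$ is smaller
than the lowest Dirichlet eigenvalue of $-\Delta_g$. Thus
Theorem~\ref{thm_potential} contains \cite[Theorem 2]{CFO}.

To prove \eqref{mean}, we replace $M_0$ by a closed manifold and test the
data on the explicit harmonic functions $e^{\tau t}\phi(x)$, where $\phi$
is a normalized eigenfunction with eigenvalue $\tau^2$. Two integrations by
parts give $\int_MV\phi^2\,dV_g=O(\tau^{-1})$. The squares of the
eigenfunctions are constant on average, so \eqref{mean} follows. This
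replaces the Gaussian beams, the solvability theorem and Santal\'o's
formula.

What we contribute is this choice of test functions together with the
average over the spectrum. The other ideas are borrowed, although we prove
what we need of them.
\begin{itemize}
\item The reduction of Theorem~\ref{thm_conformal} to \eqref{mean}, which
is Step 4 below, is due to \cite{CFO}. So is the use of the boundary value
$1$ for Theorem~\ref{thm_potential}.
\item Testing a potential against squares of transversal quasimodes is the
idea of \cite[Theorem 1.3]{DKLS}. Step 2 is a quantitative version of a
special case.
\item Equality of the boundary maps is used in \cite[Section 2.3]{MS}, for
Euclidean exponentials, to produce a remainder with zero Cauchy data. Our
bound on the remainder is the usual Carleman estimate with a linear weight,
see \cite[Theorem 4.1]{DKSU} and \cite[Theorem 5.3]{Salo}.
\item The conclusion of Step 1 is classical boundary determination, see
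\cite{KV,LU} and \cite[Section 8]{DKSU}. We derive it from elliptic
regularity, without symbol calculus.
\end{itemize}

\section{Proofs of the main theorems}

All functions are real valued. The symbols $\Delta$, $\nabla$,
$\pair{\cdot,\cdot}$ and $\nu$ refer to $g$, integrals over $M$ are taken
with respect to $dV_g$, and $\|\cdot\|$ is the norm of $L^2(M)$. Treating
each component separately, we assume that $M$ is connected.

We may also assume that
\[
M\subset(0,L)\times N,\qquad g=dt^2+g_0,
\]
where $(N,g_0)$ is compact and has no boundary. Indeed, extend $M_0$
slightly across its boundary and choose a smooth compact domain whose
interior contains the projection of $M$. Let $N$ be the double of this
domain, with any smooth metric that equals $g_0$ near the projection, and
translate in $t$.

We use the following textbook facts.
\begin{itemize}
\item[(F1)] If $z\in H^1_0(M)$ and $\Delta z\in H^k(M)$ for an integer
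$k\geq0$, then $z\in H^{k+2}(M)$, and so $\p_\nu z\in H^{k+1/2}(\p M)$.
Every function in $H^{1/2}(\p M)$ with mean zero is the normal derivative
of a harmonic function in $H^2(M)$. The closure $H^2_0(M)$ of
$C_c^\infty(M^{\mathrm{int}})$ in $H^2(M)$ consists of those $z\in H^2(M)$
with $z=\p_\nu z=0$ on $\p M$. See \cite[Chapters 4 and 5]{Taylor}.

\item[(F2)] Let $(\phi_j)_{j\geq1}$ be an orthonormal basis of $L^2(N)$
with $-\Delta_{g_0}\phi_j=\tau_j^2\phi_j$ and $0\leq\tau_j\to\infty$. Put
$m_j(s)=(4\pi s)^{(n-1)/2}e^{-s\tau_j^2}$. Then
\begin{equation}\label{heat}
\sum_{j=1}^\infty m_j(s)\,\phi_j(x)^2\longrightarrow1
\quad\text{as $s\to0^+$, uniformly in $x\in N$.}
\end{equation}
This is the leading term of the heat kernel on the diagonal, a form of the
local Weyl law. See \cite{MP} or \cite[Chapter VI]{Chavel}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm_conformal}]
Put $w=c^{(n-2)/4}$ and $V=w^{-1}\Delta w$.

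\smallskip
\emph{Step 1: the boundary.}
If $a\in C^\infty(\p M)$ satisfies $aH^\sigma(\p M)\subset
H^{\sigma+1}(\p M)$ for some $\sigma$, then $a=0$. Otherwise every
$H^\sigma$ function supported in the nonempty open set $\{a\neq0\}$ would
lie in $H^{\sigma+1}$. We apply this remark twice.

Given $f\in H^{3/2}(\p M)$, let $h,v\in H^2(M)$ be its harmonic extensions
for $g$ and $cg$, respectively. The unit normal for $cg$ is $c^{-1/2}\nu$,
so the hypothesis reads $\p_\nu v=c^{1/2}\p_\nu h$. By \eqref{liouville},
$\Delta(v-h)=-2w^{-1}\pair{\nabla w,\nabla v}\in H^1(M)$, and (F1) gives
\[
(c^{1/2}-1)\,\p_\nu h=\p_\nu(v-h)\in H^{3/2}(\p M).
\]
Up to an additive constant, $\p_\nu h$ is an arbitrary element of
$H^{1/2}(\p M)$. Hence $c=w=1$ on $\p M$. Now $wv-h\in H^1_0(M)$ and
$\Delta(wv-h)=Vwv\in H^2(M)$, so
\[
(\p_\nu w)f=\p_\nu(wv-h)\in H^{5/2}(\p M).
\]
As $f\in H^{3/2}(\p M)$ is arbitrary, $\p_\nu w=0$. By \eqref{liouville},
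$wv$ is the unique solution of \eqref{schr}, so the last display also shows
that $\Lambda_{g,V}=\Lambda_{g,0}$.

\smallskip
\emph{Step 2: one eigenfunction.}
Let $K=\|V\|_{L^\infty(M)}$, and fix $(\tau,\phi)=(\tau_j,\phi_j)$ with
$\tau>KL$. Regarded as a function on $M$, $\phi$ satisfies
$\|\phi\|\leq L^{1/2}$, and $e^{\tau t}\phi$ is harmonic. Write the
solution of \eqref{schr} with $f=e^{\tau t}\phi|_{\p M}$ as
$u=e^{\tau t}(\phi+r)$. Since $\Lambda_{g,V}=\Lambda_{g,0}$, we have
$r\in H^2_0(M)$, and the equation for $u$ becomes
\begin{equation}\label{r_eq}
(\Delta+\tau^2)r+2\tau\,\p_tr=V(\phi+r).
\end{equation}

First we test \eqref{r_eq} against $\p_tr$. Because $g$ is independent of
$t$,
\[
\int_M(\Delta r+\tau^2r)\,\p_tr
=\frac12\int_M\p_t\big(\tau^2r^2-|\nabla r|^2\big)=0,
\]
and integration along the $t$-lines gives $\|r\|\leq L\|\p_tr\|$. Both
statements hold for functions in $C_c^\infty(M^{\mathrm{int}})$, and hence
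on $H^2_0(M)$ by density. The Cauchy--Schwarz inequality now yields
\[
2\tau\|r\|\leq2\tau L\|\p_tr\|\leq L\|V(\phi+r)\|\leq KL^{3/2}+KL\|r\|,
\]
and therefore $\|r\|\leq KL^{3/2}/\tau$.

Next we test \eqref{r_eq} against $\phi$. The left side contributes
$\int_M r\,(\Delta+\tau^2-2\tau\p_t)\phi=0$. Thus
\begin{equation}\label{decay}
\Big|\int_MV\phi^2\Big|=\Big|\int_MV\phi\,r\Big|\leq\frac{K^2L^2}{\tau}.
\end{equation}

\smallskip
\emph{Step 3: averaging.}
By \eqref{decay}, the numbers $a_j=\int_MV\phi_j^2$ tend to zero. Integrate
\eqref{heat} against $V$ over $M$, and against $1$ over $N$. This may be
done term by term, as the terms are nonnegative and $V$ is bounded. We
obtain
\[
\sum_jm_j(s)\,a_j\to\int_MV
\quad\text{and}\quad
\sum_jm_j(s)\to1\qquad\text{as }s\to0^+.
\]
Each weight $m_j(s)$ is positive and tends to zero with $s$, so discarding
finitely many terms changes neither limit. Hence
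$|\int_MV|\leq\sup_{j\geq J}|a_j|$ for every $J$, which proves
\eqref{mean}.

\smallskip
\emph{Step 4: conclusion.}
Since $\p_\nu w=0$, Green's formula gives
\[
0=\int_MV=\int_M\frac{\Delta w}{w}=\int_M\frac{|\nabla w|^2}{w^2}.
\]
So $w$ is constant, and its boundary value is $1$. Thus $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_potential}]
Steps 2 and 3 used only that $V$ is real and bounded and that
$\Lambda_{g,V}=\Lambda_{g,0}$. Hence \eqref{mean} holds here too. Write the
solution of \eqref{schr} with $f=1$ as $1+z$. Then $z\in H^2_0(M)$, because
$\Lambda_{g,0}1=0$, and
\[
\Delta z=V(1+z).
\]
Multiplying by $1-z$ and integrating by parts, we find
\[
\int_M\big(|\nabla z|^2+Vz^2\big)=\int_MV=0.
\]
By hypothesis, the quadratic form on the left is positive definite on
$H^1_0(M)$. Therefore $z=0$, and the equation for $z$ reduces to $V=0$.
\end{proof}

\begin{thebibliography}{99}

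\bibitem{Calderon}
A. P. Calder\'on, \emph{On an inverse boundary value problem}, Seminar on
Numerical Analysis and its Applications to Continuum Physics, Soc. Brasil.
Mat., Rio de Janeiro, 1980, 65--73.

\bibitem{CFO}
C. I. C\^arstea, A. Feizmohammadi and L. Oksanen, \emph{Remarks on the
anisotropic Calder\'on problem}, arXiv:2204.02442 (2022).

\bibitem{Chavel}
I. Chavel, \emph{Eigenvalues in Riemannian Geometry}, Academic Press, 1984.

\bibitem{CJLT}
L. Chen, Y. Jiang, H. Liu and L. Tao, \emph{Determining Schr\"odinger
potentials on Riemannian manifolds}, arXiv:2609.18711 (2026).

\bibitem{DKSU}
D. Dos Santos Ferreira, C. E. Kenig, M. Salo and G. Uhlmann, \emph{Limiting
Carleman weights and anisotropic inverse problems}, Invent. Math.
\textbf{178} (2009), 119--171.

\bibitem{DKLS}
D. Dos Santos Ferreira, Y. Kurylev, M. Lassas and M. Salo, \emph{The
Calder\'on problem in transversally anisotropic geometries}, J. Eur. Math.
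Soc. \textbf{18} (2016), 2579--2626. Numbering as in arXiv:1305.1273.

\bibitem{KV}
R. Kohn and M. Vogelius, \emph{Determining conductivity by boundary
measurements}, Comm. Pure Appl. Math. \textbf{37} (1984), 289--298.

\bibitem{LU}
J. M. Lee and G. Uhlmann, \emph{Determining anisotropic real-analytic
conductivities by boundary measurements}, Comm. Pure Appl. Math.
\textbf{42} (1989), 1097--1112.

\bibitem{Lin}
Y.-H. Lin, \emph{The anisotropic Calder\'on problem: rigidity near the
Euclidean metric}, arXiv:2609.17261 (2026).

\bibitem{MP}
S. Minakshisundaram and \AA. Pleijel, \emph{Some properties of the
eigenfunctions of the Laplace-operator on Riemannian manifolds}, Canad. J.
Math. \textbf{1} (1949), 242--256.

\bibitem{MS}
S. Mu\~noz-Thon and P. Stefanov, \emph{Local rigidity of conformally
Euclidean metrics for the anisotropic Calder\'on problem},
arXiv:2609.13400 (2026).

\bibitem{OAI}
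OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from
one boundary patch}, preprint, September 2026,
\url{https://github.com/openai/math}.

\bibitem{Salo}
M. Salo, \emph{Calder\'on problem}, lecture notes, University of Helsinki,
2008.

\bibitem{SU}
J. Sylvester and G. Uhlmann, \emph{A global uniqueness theorem for an
inverse boundary value problem}, Ann. of Math. \textbf{125} (1987),
153--169.

\bibitem{Taylor}
M. E. Taylor, \emph{Partial Differential Equations I: Basic Theory}, 2nd
ed., Springer, 2011.

\end{thebibliography}

\end{document}
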